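\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tS}{\widetilde S}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\title{An integral Borel presentation for the cobordism of flag bundles}
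\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every split reductive group $G$, we extend the Weyl group action on the cobordism ring of the classifying space of a maximal torus to a larger power series ring whose invariants form a power series ring. This gives a Borel presentation for the equivariant cobordism of smooth $G$-schemes in which the torsion index is not inverted. It applies to all Zariski locally trivial flag bundles and bundles of smooth projective spherical varieties. We determine exactly for which $G$-schemes and coefficients the presentation holds, and how many additional variables it needs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over a field $k$ of characteristic zero. Fix a split maximal torus $T$ and a Borel subgroup $B\supset T$. Write $W$ for the Weyl group and put $S=\Omega^*_T(k)$. Kiritchenko and Krishna \cite[Theorem~4.7]{KK} proved that $\Omega^*_T(G/B)\cong S\otimes_{S^W}S$ once the torsion index $t_G$ is inverted. This is the case $X=G/B$ of the \emph{Borel presentation}
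\begin{equation}\label{eq:borel}
\Omega^*_G(X)\otimes_{S^W}S\cong\Omega^*_T(X),
\end{equation}
which holds with the same coefficients for any smooth $G$-scheme $X$. If $X$ is a $G$-torsor over $Y$, it computes the cobordism of the flag bundle $X/B$ from that of $Y$. Our aim is to find the integral form of \eqref{eq:borel}.

Flag bundles were treated with rational coefficients by Vistoli \cite{Vi} for Chow groups and by Krishna \cite{Kr3} for cobordism. Calm\`es, Zainoulline and Zhong \cite{CZZ} extended the theorem of \cite{KK} to other oriented theories. For cobordism they too invert $t_G$, as they must, since otherwise the characteristic map is not surjective. Over $\Z$, Edidin and Graham constructed characteristic classes of Zariski locally trivial torsors in the Chow ring, and described the Chow rings of orthogonal flag bundles \cite{EG1,EG2}. Generators and relations for $H^*(G/B,\Z)$ are known type by type; see \cite{DZ}.

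The work closest to ours is that of Shepherd-Barron \cite{SB}. In types $ADE$, he used simultaneous resolutions of surface singularities to show that $W$ acts on a larger polynomial ring over $\Z$, with polynomial invariants and with coinvariants $H^*(G/B,\Z)$. He points out that formulae for this action and its invariants are not known.

In Section~\ref{sec:ext} we construct, for every $G$, an action of $W$ on a ring $\tS=S[[y_\alpha\mid\alpha>0]]$. We show that $\tS^W$ is a power series ring over the Lazard ring and that $\tS$ is free over it (Theorem~\ref{thm:chev}). The action and the invariants are given by a recursion in cobordism, and by closed formulae for Chow rings.

Section~\ref{sec:bundles} contains the main result, Theorem~\ref{thm:main}. To a smooth connected $G$-scheme $X$ we attach a divisor $\ind(X)$ of $t_G$. It equals $1$ for $G/B$ and for all Zariski locally trivial torsors. If $\ind(X)$ is invertible in the coefficient ring, then
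\begin{equation}\label{eq:new}
\Omega^*_G(X)\otimes_{\tS^W}\tS^{W_P}\cong\Omega^*_P(X)
\end{equation}
for every parabolic subgroup $P\supset B$. The homomorphism $\tS^W\to\Omega^*_G(X)$ depends on the choice of one cycle, and no reduction of the structure group is required. The theorem also computes $\Omega^*_G(X\times V)$ for any smooth projective $T$-cellular $G$-variety $V$, and it holds in every theory obtained from cobordism by a change of coefficients.

The condition on $\ind(X)$ is necessary as well as sufficient (Theorem~\ref{thm:sharp}). For arbitrary $X$, a form of \eqref{eq:new} remains true in which the variables $y_\alpha$ are kept on both sides (Theorem~\ref{thm:stable}). In Section~\ref{sec:min} we show that the least possible number of additional variables is the number of homogeneous generators of $\CH^*(G)$. For $E_8$ it is seven.

Several ingredients of the proofs have a history. For the additive group law, $\tS$ is the coordinate ring of the Grothendieck--Springer resolution over Kostant's space $e+\fb^-$ \cite{Ko}. The relation of the principal nilpotent $e$ to the cohomology of $G/B$ comes from \cite{AC,BC,HR} and from unpublished lectures of D.~Peterson. Deformations of a Lie algebra along a formal group were studied by Devalapurkar \cite{Dev}. Theorem~\ref{thm:B2} combines Demazure's method \cite{De1} with the determinant of \cite{SS}. The averaging in Lemma~\ref{lem:eta} imitates Bochner's linearization of compact group actions.

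\section{Recollection of equivariant cobordism}

Schemes are quasi-projective over $k$, and group actions are linear. We refer to \cite{LM,Kr1} for the basic properties of cobordism. Let $n=\dim T$ and $N=\dim G/B$.

\subsection{Graded power series}
Let $\bL=\bigoplus_{d\ge0}\bL^{-d}$ be the Lazard ring and $F$ its formal group law, with logarithm $\log_F$ and exponential $\exp_F$ over $\bL_\Q$. For a graded free abelian group $M$, let $\widehat M$ be the graded $\bL$-module whose elements of degree $i$ are the series
\[
m=\sum_{d\ge0}m_d,\qquad m_d\in\bL^{-d}\otimes M^{i+d}.
\]
We call $m_d$ the term of \emph{order} $d$, and $m_0$ the \emph{reduction} of $m$. We define $\widehat M_\Q$ in the same way with $\bL_\Q$, and call its elements \emph{integral} if they lie in $\widehat M$.

If $M=\Z[z]$ is a polynomial ring in finitely many variables of positive degree, then $\widehat M$ is the graded power series ring $\bL[[z]]$. It is a domain, and its elements of degree $0$ with reduction $\pm1$ are units. Taking determinants gives \emph{Nakayama's lemma}: a graded map of finite free graded $\bL[[z]]$-modules is bijective, or split injective, if it becomes so after the base change $\bL[[z]]\to\Z$. All ring homomorphisms out of $\bL[[z]]$ below are given by substitution, so they are determined by the images of the variables.

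For a character $\chi$ of $T$, let $x_\chi\in S$ be its first Chern class. Then $S=\bL[[t_1,\ldots,t_n]]$, where $t_i=x_{\chi_i}$ for a basis $\chi_1,\ldots,\chi_n$ of the character group, and $w(x_\chi)=x_{w\chi}$.

\subsection{Coefficients}
Let $\Lambda$ be a graded commutative $\bL$-algebra and put $h=\Omega^*\otimes_\bL\Lambda$. Examples are cobordism, the Chow ring and graded $K_0$. For a smooth connected $Y$, let $J(Y)\subset h(Y)$ be the ideal generated by $\Omega^{>0}(Y)$. It is nilpotent, since $\Omega^i(Y)=0$ for $i>\dim Y$. The generalized degree formula \cite[Theorem~4.4.7]{LM} gives $h(Y)=\Lambda\oplus J(Y)$. The projection $\varepsilon:h(Y)\to\Lambda$ is the pull-back to any geometric point.

For a smooth $G$-scheme $X$ and a closed subgroup $H\subset G$, put
\[
h^i_H(X)=\varprojlim_j h^i\big((X\times U_j)/H\big),
\]
where the nonempty schemes $U_j$ come from a sequence of good pairs for $G$ as in \cite[Theorem~2.3]{KK}. The transition maps are surjective, by localization and homotopy invariance. Coefficients are always extended before the limit is taken, and we read \eqref{eq:borel} in this way.

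We have $h_T(X)=h_B(X)$ and $h_P(X)=h_G(G/P\times X)$. If $X$ is a $G$-torsor, then $h_H(X)=h(X/H)$. An element $w\in W$ acts on $h_T(X)=h_G(G/B\times X)$ by restriction to $\{wB\}\times X$.

\subsection{Cellular varieties}
By a \emph{cellular $G$-variety} we mean a smooth connected projective $G$-variety $V$ with a filtration by closed $T$-stable subsets whose strata are representations of $T$. By the Bia{\l}ynicki-Birula decomposition, it suffices that $V^T$ consist of finitely many rational points. This covers the flag varieties and the split smooth projective spherical varieties.

For such a $V$, the $S$-module $\Omega^*_T(V)$ is free on the classes of equivariant resolutions of the cell closures. Its base changes to $\Z[t]$ and $\Z$ are $\CH^*_T(V)$ and $\CH^*(V)$, and it injects into $\Omega^*_T(V^T)$ \cite{Kr2}.

Put $\sA=\Omega^*_G(G/B\times G/B)=\Omega^*_T(G/B)$. We write $a\in\sA$ as the tuple $(a_w)\in\prod_WS$ of its restrictions to the fixed points. The two projections send $f\in S$ to $(f)_w$ and $(wf)_w$, and the first of them defines the $S$-module structure. The restriction of $a$ to $(vB,vwB)$ is $v(a_w)$.

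For a simple root $\alpha$, push-pull along $G/B\to G/P_\alpha$ is the operator
\begin{equation}\label{eq:dem}
(\partial_\alpha a)_w=\frac{a_w}{x_{-w\alpha}}+\frac{a_{ws_\alpha}}{x_{w\alpha}}
\end{equation}
on $\sA$; see \cite{CZZ}. Choose a reduced word for each $v\in W$, and let $\partial_v$ be the corresponding composite. In $\CH^*_T(G/B)$, the base point has class $[pt]=(\pm\prod_{\alpha>0}\alpha,0,\ldots,0)$, and the $\partial_v[pt]$ form the Schubert basis. Dually, the functionals $\varepsilon\partial_v$ form a basis of $\mathrm{Hom}(\CH^*(G/B),\Z)$ \cite{De2}.

\begin{lem}\label{lem:A}
Let $S'=S[[y]]$ for a finite set $y$ of variables of positive degree, so that $S'\otimes_S\sA=\sA[[y]]$.

$(i)$ If $a\in\prod_W\Frac S'$ and $(\partial_va)_1\in S'$ for all $v$, then $a\in\sA[[y]]$.

$(ii)$ The ring $\Omega^*_T(G/P)$ consists of those $a\in\sA$ for which $a_w$ depends only on $wW_P$.
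\end{lem}

\begin{proof}
By Nakayama's lemma, $a\mapsto((\partial_va)_1)_v$ is an isomorphism $\sA\to\prod_WS$. It therefore defines a linear automorphism of $\prod_W\Frac S'$ which carries $\sA[[y]]$ onto $\prod_WS'$. This proves $(i)$. By the same lemma, $\Omega^*_T(G/P)$ is a direct summand of $\sA$. It lies in the submodule described in $(ii)$ and has the same rank, so the two coincide.
\end{proof}

Let $E\to Y$ be a $G$-torsor over a smooth connected scheme, and let $\pi:Z=E/B\to Y$ be its flag bundle. For a cellular $G$-variety $V$, put $Y_V=E\times^GV$ and $Z_V=Z\times_YY_V$. Pull-back along $E\times V\to V$ gives ring homomorphisms $\Omega^*_G(V)\to h(Y_V)$ and $\Omega^*_T(V)\to h(Z_V)$. They commute with pull-backs and push-forwards in $V$, and we omit them from the notation.

\begin{lem}\label{lem:LH}
The map $h(Z)\otimes_S\Omega^*_T(V)\to h(Z_V)$ is an isomorphism.
\end{lem}

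\begin{proof}
By homotopy invariance we may replace $Z$ by $E/T$ and $Z_V$ by $E\times^TV$. The cells of $V$ stratify the latter by vector bundles over $E/T$. By localization, the basis $\{\zeta_i\}$ of $\Omega^*_T(V)$ given by the cells generates $h(Z_V)$ over $h(Z)$. The matrix of the push-forwards of the $\zeta_i\zeta_j$ to a point is invertible over $S$, by Nakayama's lemma and Poincar\'e duality for $\CH^*(V)$. Hence the $\zeta_i$ are linearly independent over $h(Z)$.
\end{proof}

\section{Extensions of the Weyl group action}\label{sec:ext}

The following definition collects the properties that we need.

\begin{defn}\label{def:ext}
A \emph{Borel extension} of $S$ is a ring $S'=S[[y_1,\ldots,y_m]]$, with $\deg y_j>0$, together with an action of $W$ by graded automorphisms which extends the action on $S$ and satisfies the following conditions.
\begin{enumerate}
\item[(B1)] The ring $C=(S')^W$ is a graded power series ring $\bL[[c_1,\ldots,c_{n+m}]]$, and $S'$ is a free graded $C$-module of rank $|W|$.
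\item[(B2)] The tuple $\rho(f)=(wf)_{w\in W}$ lies in $\sA[[y]]$ for every $f\in S'$, and $f\otimes f'\mapsto f\rho(f')$ is an isomorphism $S'\otimes_CS'\to\sA[[y]]$.
\end{enumerate}
\end{defn}

We construct such a structure on $\tS=S[[y_\alpha\mid\alpha>0]]$, where $\deg y_\alpha$ is the height $\hgt\alpha$ of the root $\alpha$.

\subsection{The invariants}
Work with the split form of $G$ over $\Z$. Let $\fg=\fu^-\oplus\ft\oplus\fu$ be its Lie algebra, with $\fb=\ft\oplus\fu$ and $\fb^-=\fu^-\oplus\ft$, and let $\pr:\fg\to\fu$ be the projection. Choose root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Let $H_1,\ldots,H_n$ be the basis of $\ft$ dual to the $\chi_i$, and let $e$ be the sum of the $e_\alpha$ over the simple roots.

The algebra of distributions $\sD\subset U(\fg_\Q)$ of $G$ is a $\Z$-form stable under the adjoint action. It has the basis
\[
\prod_{\alpha>0}\frac{e_{-\alpha}^{a_\alpha}}{a_\alpha!}\ \prod_i\binom{H_i}{b_i}\ \prod_{\alpha>0}\frac{e_\alpha^{a'_\alpha}}{a'_\alpha!},
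\]
for a fixed order of the roots \cite[II.1.12]{Ja}. The elements with all $a_\alpha=0$ span the algebra of distributions $\sD_B$ of $B$. If we denote the basis elements by $e^{(\mathbf a)}$, the coproduct is
\begin{equation}\label{eq:coprod}
\Delta e^{(\mathbf a)}=\sum_{\mathbf b+\mathbf c=\mathbf a}e^{(\mathbf b)}\otimes e^{(\mathbf c)}.
\end{equation}
Let $\ell:\sD\to\fg$ be the projection which kills the basis elements outside $\fg$.

We grade $\sD$ by height, and compute in $\widehat M_\Q$ for $M=\sD\otimes\Z[t,y]$. Put
\[
u=\prod_{\alpha>0}\exp(y_\alpha e_{-\alpha})\in U^-(\Z[y]),\qquad \theta=\sum_i\log_F(t_i)H_i .
\]
Thus $u$ is the generic point of the unipotent group $U^-$, and $\Ad(u)$ preserves degrees. The element $\theta$ has degree $1$, and $\chi(\theta)=\log_Fx_\chi$ for every character $\chi$.

\begin{lem}\label{lem:nu}
There is a unique $\nu\in\fu\otimes\tS_\Q$ of degree $1$ such that $D=\exp_F(\theta+\nu)$ satisfies
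\begin{equation}\label{eq:nu}
\pr\ell\big(\Ad(u)D\big)=e.
\end{equation}
Its reduction is $e$, and $D$ is integral.
\end{lem}

\begin{proof}
The operator $L=\pr\circ\Ad(u)$ on $\fu\otimes\Z[y]$ is the identity plus terms which lower the height. So it is invertible over $\Z[y]$, and $Le=e$. Since $\pr\Ad(u)\theta=0$, the part of order $0$ of \eqref{eq:nu} reads $L\nu_0=e$. The part of order $d>0$ expresses $L\nu_d$ in terms of $\theta$ and $\nu_0,\ldots,\nu_{d-1}$. This determines $\nu$.

Suppose that $D_j$ is integral for all $j<d$. Let $\bar D_d$ be the image of $D_d$ in $\sD_B\otimes K$, where $K=\bL^{-d}\otimes\Z[t,y]\otimes\Q/\Z$. As $\theta+\nu$ is primitive,
\[
\Delta D=F(D\otimes1,1\otimes D)=D\otimes1+1\otimes D+\sum_{i,j\ge1}a_{ij}D^i\otimes D^j,
\]
with $a_{ij}\in\bL^{<0}$. The part of order $d$ of the last sum is integral, so $\bar D_d$ is primitive. Comparing coefficients in \eqref{eq:coprod} gives $\bar D_d\in\fb\otimes K$.

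Each character defines a ring homomorphism $\chi:\sD_B\to\Z$, and $\chi(D)=x_\chi$ is integral. Hence $\bar D_d\in\fu\otimes K$. Now \eqref{eq:nu} gives $L\bar D_d=0$, and so $\bar D_d=0$.
\end{proof}

We can therefore write
\begin{equation}\label{eq:c}
\ell\big(\Ad(u)D\big)=e+\sum_ic_iH_i+\sum_{\alpha>0}c_\alpha e_{-\alpha},
\end{equation}
where $c_i,c_\alpha\in\tS$ have degrees $1$ and $\hgt\alpha+1$. We denote this family of $n+N$ elements by $c$, and its reduction by $\bar c$. The polynomials $\bar c$ are the coordinates of
\[
\Ad(u)(e+t)-e,\qquad\text{where } t=\sum_it_iH_i.
\]

\begin{lem}\label{lem:free}
The polynomials $\bar c$ are algebraically independent, and $\Z[t,y]$ is free of rank $|W|$ over $\Z[\bar c]$, with a homogeneous basis containing $1$. The Jacobian of $\bar c$ is $\pm\prod_{\alpha>0}\alpha(t)$.
\end{lem}

\begin{proof}
Let $(t,u)$ be a zero of $\bar c$ over an algebraically closed field of any characteristic. Then $\Ad(u^{-1})e=e+t$ lies in $\fb$. Write $u=b\dot wb'$ with $b,b'\in B$. The element $\Ad(b^{-1})e$ lies in $\Ad(\dot w)\fb$ and has a nonzero component in every simple root space. This forces $w=1$, whence $u=1$ and $t=0$.

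Thus $\bar c$ is a regular sequence over every field, and the quotient has Hilbert series $\prod_{\alpha>0}(1-q^{\hgt\alpha+1})/(1-q^{\hgt\alpha})$. This does not depend on the field, so $\Z[t,y]/(\bar c)$ is a free abelian group. Its rank is $\prod_{\alpha>0}(\hgt\alpha+1)/\hgt\alpha$, which equals $|W|$ by \cite{Ma}. Lifts of a homogeneous basis generate $\Z[t,y]$ over the polynomial ring on the symbols $\bar c$. They do so freely, by comparison of Hilbert series.

The coordinates of $v=u^{-1}du$ are related to the $dy_\alpha$ by a unitriangular matrix. The differential of $\Ad(u)(e+t)$ is $\Ad(u)(dt+[v,e+t])$. Here $\Ad(u)$ is unipotent on $\fb^-$, we have $[e_{-\alpha},t]=\alpha(t)e_{-\alpha}$, and the bracket with $e$ raises the height. This gives the Jacobian.
\end{proof}

By induction on the order, it follows that $C=\bL[[c]]$ embeds in $\tS$, and that $\tS$ is a free $C$-module with the same basis.

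\subsection{The action}
Let $\alpha$ be a simple root. The coefficient $\nu_\alpha$ of $e_\alpha$ in $\nu$ has degree $0$ and reduction $1$. Put $a_\alpha=-\alpha(\theta)/\nu_\alpha$.

\begin{lem}\label{lem:refl}
We have $a_\alpha\in x_\alpha\tS$. The substitution
\begin{equation}\label{eq:action}
s_\alpha:\quad x_\chi\mapsto x_{s_\alpha\chi},\qquad u\mapsto u\exp(a_\alpha e_{-\alpha})
\end{equation}
is a graded automorphism of $\tS$ which fixes $C$ pointwise. Moreover, $s_\alpha f\equiv f\pmod{x_\alpha}$ for all $f\in\tS$.
\end{lem}

\begin{proof}
The group $B$ has a representation on $\Z^2$ with weights $\alpha$ and $0$, in which $\theta+\nu$ acts by
\[
A=\begin{pmatrix}\alpha(\theta)&\nu_\alpha\\0&0\end{pmatrix}.
\]
Since $A^2=\alpha(\theta)A$, the element $D$ acts by $x_\alpha A/\alpha(\theta)$. By Lemma~\ref{lem:nu}, the entry $\epsilon_\alpha=x_\alpha\nu_\alpha/\alpha(\theta)$ lies in $\tS$. It has degree $0$ and reduction $1$, so it is a unit, and $a_\alpha=-x_\alpha/\epsilon_\alpha$.

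Hence \eqref{eq:action} defines a graded endomorphism of $\tS$. Its reduction is the involution
\begin{equation}\label{eq:additive}
t\mapsto s_\alpha t,\qquad u\mapsto u\exp\big(-\alpha(t)e_{-\alpha}\big),
\end{equation}
so it is an automorphism. The congruence holds for the variables $t_i$ and $y_\beta$, and therefore for all $f$.

For any scalar $a$, the operator $\Ad(\exp(-ae_{-\alpha}))$ sends $\theta+\nu_\alpha e_\alpha$ to
\[
\theta+a\nu_\alpha\alpha^\vee+\nu_\alpha e_\alpha-a\big(\alpha(\theta)+a\nu_\alpha\big)e_{-\alpha}.
\]
It also preserves the span of the other positive root vectors. Taking $a=a_\alpha$ and $u'=u\exp(a_\alpha e_{-\alpha})$, we obtain
\[
\Ad(u)(\theta+\nu)=\Ad(u')(s_\alpha\theta+\nu'),\qquad\nu'\in\fu\otimes\tS_\Q.
\]
Both $\nu'$ and the image of $\nu$ under \eqref{eq:action} solve equation \eqref{eq:nu} with $(s_\alpha\theta,u')$ in place of $(\theta,u)$. That equation has only one solution, by the recursion of Lemma~\ref{lem:nu}. So \eqref{eq:action} fixes $\Ad(u)(\theta+\nu)$. It therefore fixes $\Ad(u)D$ and the family $c$.
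\end{proof}

\begin{thm}\label{thm:chev}
The automorphisms \eqref{eq:action} define an action of $W$ on $\tS$, with $\tS^W=\bL[[c]]$. More generally, for every parabolic $P\supset B$, the ring $\tS^{W_P}$ is a graded power series ring over $\bL$, and $\tS$ is free of rank $|W_P|$ over it.
\end{thm}

\begin{proof}
The extension $\Frac C\subset\Frac\tS$ has degree $|W|$, so the group generated by the $s_\alpha$ has order at most $|W|$. Restriction to $S$ maps this group onto $W$. Hence it is $W$, and the extension is Galois. As $1$ belongs to a $C$-basis of $\tS$, we get $\tS^W=\tS\cap\Frac C=C$.

Let $G'\supset T$ be the Levi subgroup of $P$, with Lie algebra $\fg'$. Write $u=u_1u_2$, with $u_1$ in the unipotent radical of the opposite parabolic and $u_2\in U^-\cap G'$. The group $W_P$ fixes $u_1$, and hence also $\Ad(u_2)D$. Consider the coordinates of $u_1$, together with those of $\ell(\Ad(u_2)D)$ along $\fb^-\cap\fg'$. The latter reduce to the polynomials $\bar c$ of the group $G'$. By Lemma~\ref{lem:free} for $G'$, the ring $\tS$ is free of rank $|W_P|$ over the power series ring in all these coordinates. As before, this ring is $\tS^{W_P}$.
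\end{proof}

\begin{thm}\label{thm:B2}
The ring $\tS$ is a Borel extension of $S$.
\end{thm}

\begin{proof}
Only (B2) remains. Since $1/x_\alpha+1/x_{-\alpha}\in S$, Lemma~\ref{lem:refl} shows that $f/x_{-\alpha}+s_\alpha f/x_\alpha\in\tS$ for all $f\in\tS$. The image of this element under $\rho$ is $\partial_\alpha\rho(f)$. Thus $\rho(\tS)$ is stable under the operators \eqref{eq:dem}, and it lies in $\sA[[y]]$ by Lemma~\ref{lem:A}$(i)$.

The map in (B2) is a graded map between free $\tS$-modules of rank $|W|$. By Nakayama's lemma, it is enough to show that its reduction
\[
\mu:\Z[t,y]\otimes_{\Z[\bar c]}\Z[t,y]\to\CH^*_T(G/B)[y]\subset\prod_W\Z[t,y]
\]
is surjective. Rename the variables $z_1,\ldots,z_{n+N}$, and number the $\bar c$ likewise. In $\Z[z]\otimes_\Z\Z[z]$, write
\[
\bar c_i\otimes1-1\otimes\bar c_i=\sum_jb_{ij}\,(z_j\otimes1-1\otimes z_j).
\]
For $w\ne1$, the $w$-component of the matrix $(\mu(b_{ij}))$ kills the nonzero vector $z-wz$, so its determinant vanishes. For $w=1$, this component is the Jacobian matrix of $\bar c$. Lemma~\ref{lem:free} now gives $\mu(\det(b_{ij}))=\pm[pt]$. The image of $\mu$ is a $\Z[t,y]$-submodule stable under the $\partial_\alpha$, so it contains the Schubert basis.
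\end{proof}

\section{Cobordism of flag bundles}\label{sec:bundles}

In this section, $S'=S[[y]]$ is any Borel extension, for instance $\tS$, and $C=(S')^W$. Setting $y=0$, and then also $t=0$, in the first factor of (B2) gives
\begin{equation}\label{eq:fibre}
S\otimes_CS'\cong\Omega^*_T(G/B),\qquad\Lambda\otimes_CS'\cong h(G/B).
\end{equation}
The first isomorphism is the integral form of \cite[Theorem~4.7]{KK}. To pass to general torsors, we must find values of the $y_j$ on the flag bundle for which the invariants come from the base.

\subsection{Descent}
Let $E\to Y$ and $\pi:Z\to Y$ be as in Lemma~\ref{lem:LH}, and let $Z^{(r)}$ be the $r$-th fibre power of $Z$ over $Y$. We write $p_i:Z^{(2)}\to Z$ and $q_{ij}:Z^{(3)}\to Z^{(2)}$ for the projections, and $\delta:Z\to Z^{(2)}$ for the diagonal. Put $M_r=h(Z^{(r)})[[y]]$. Pull-backs and push-forwards act on these graded power series coefficientwise.

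Let $g(y)=(\rho(y_1),\ldots,\rho(y_m))$, a tuple of series with coefficients in $\sA$. In $M_2$ its constant terms lie in $J(Z^{(2)})$, so it can be substituted in any series. Put $g_{ij}=q_{ij}^*g$.

\begin{lem}\label{lem:cocycle}
We have $\delta^*g(y)=y$ and $g_{23}(g_{12}(y))=g_{13}(y)$. For $f\in S'$, we have $\rho(f)=(p_2^*f)(g(y))$.
\end{lem}

\begin{proof}
It suffices to prove these identities with coefficients in $\Omega^*_G((G/B)^r)$, where they can be tested at fixed points. The first and the last hold by the definition of $\rho$. At $(B,vB,vwB)$, the tuples $g_{12}$ and $g_{13}$ restrict to $v(y)$ and $(vw)(y)$. The tuple $g_{23}$ restricts to $w(y)$ with $v$ applied to its coefficients in $S$. So the second identity says that $v(w(y))=(vw)(y)$.
\end{proof}

Define a $C$-algebra homomorphism $\gamma:M_1\to M_2$ by $\gamma(f)=(p_2^*f)(g(y))$, and put
\[
\widetilde h_G(E)=\{f\in M_1\mid\gamma(f)=p_1^*f\}.
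\]
For a smooth connected $G$-scheme $X$, define $\widetilde h_G(X)\subset h_T(X)[[y]]$ as the degreewise limit of the rings $\widetilde h_G(X\times U_j)$.

\begin{thm}\label{thm:stable}
For every smooth connected $G$-scheme $X$, multiplication gives an isomorphism
\[
\widetilde h_G(X)\otimes_CS'\xrightarrow{\ \cong\ }h_T(X)[[y]].
\]
\end{thm}

\begin{proof}
Since $S'$ is finite and free over $C$, we may assume that $X=E$ is a torsor. By Lemma~\ref{lem:LH} and (B2), we have $M_2=M_1\otimes_CS'$, where $a\otimes f$ corresponds to $p_1^*a\cdot\rho(f)$. In the same way $M_3=M_2\otimes_CS'$, where $a\otimes f$ corresponds to $q_{12}^*a\cdot q_{13}^*\rho(f)$.

Under these identifications, $p_1^*\otimes1$ is $q_{13}^*$. By Lemma~\ref{lem:cocycle}, the map $\gamma\otimes1$ is $\gamma'(a)=(q_{23}^*a)(g_{12}(y))$. By flatness, $\widetilde h_G(E)\otimes_CS'$ is the equalizer of $q_{13}^*$ and $\gamma'$ in $M_2$.

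This equalizer contains $\gamma(M_1)$, again by Lemma~\ref{lem:cocycle}. Conversely, pulling back an equality $q_{13}^*a=\gamma'(a)$ along $(z_1,z_2)\mapsto(z_1,z_2,z_2)$ gives $a=\gamma(\delta^*a)$. So the equalizer is $\gamma(M_1)$. As $\delta^*\gamma=\mathrm{id}$, it is mapped isomorphically onto $M_1$ by $\delta^*$, which is the multiplication map.
\end{proof}

Let $V$ be a cellular $G$-variety. The restriction $\Omega^*_T(G/B\times V)\to\prod_W\Omega^*_T(V)$ is injective, and it takes $\gamma(f)$ to $(wf)_w$ and $p_1^*f$ to $(f)_w$. Hence $\widetilde\Omega^*_G(V)$ is the ring of invariants
\[
\sR(V)=\big(S'\otimes_S\Omega^*_T(V)\big)^W
\]
for the diagonal action. For $V=G/P$, an element $a$ is invariant exactly when $a_w=w(a_1)$ for all $w$. So by (B2) and Lemma~\ref{lem:A}$(ii)$, the map $\rho$ identifies $(S')^{W_P}$ with $\sR(G/P)$.

\subsection{The presentation}
Let $i^*:h(Z)\to h(G/B)$ be the restriction to a geometric fibre of $\pi$. It does not depend on the fibre, because it is the composite of $p_2^*:h(Z)\to h(Z)\otimes_S\sA$ with $\varepsilon\otimes1$. Passing to the limit defines $i^*:h_T(X)\to h(G/B)$ for any smooth connected $G$-scheme $X$.

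Suppose that $\tau\in h^N(Z)$ and that $i^*\tau$ is the class of a point. Then $\pi_*\tau\in1+J(Y)$ is a unit. Dividing by it, we may assume that $\pi_*\tau=1$. Put
\[
\bar g(y)=p_{1*}\big(p_2^*\tau\cdot g(y)\big),
\]
a tuple of $m$ series in $M_1$.

\begin{lem}\label{lem:eta}
The system $\bar g(\eta)=0$ has a unique solution $\eta$ with entries in $J(Z)$. It satisfies $\deg\eta_j=\deg y_j$ and
\begin{equation}\label{eq:eta}
p_2^*\eta=g(p_1^*\eta).
\end{equation}
\end{lem}

\begin{proof}
On a geometric fibre of $p_1$, the class $p_2^*\tau$ is the class of a point. Hence $\varepsilon p_{1*}(p_2^*\tau\cdot a)=\varepsilon\delta^*a$ for all $a\in h(Z^{(2)})$. Since $\delta^*g=y$, all coefficients of $y-\bar g(y)$ lie in $J=J(Z)$.

Consider the map $\eta\mapsto\eta-\bar g(\eta)$ on tuples with entries in $J$. It takes tuples congruent modulo $J^r$ to tuples congruent modulo $J^{r+1}$. As $J$ is nilpotent, it has exactly one fixed point. This point is reached by iteration from $0$, so it has the stated degrees.

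For the same reason, $p_2^*\eta$ is the only zero of $p_2^*\bar g$ with entries in $J(Z^{(2)})$. Let $\eta^{(1)}$ and $\tau^{(3)}$ be the pull-backs of $\eta$ and $\tau$ to $Z^{(3)}$ along the first and third projections. Base change, the projection formula and Lemma~\ref{lem:cocycle} give
\begin{align*}
(p_2^*\bar g)\big(g(p_1^*\eta)\big)
&=q_{12*}\Big(\tau^{(3)}\cdot g_{23}\big(g_{12}(\eta^{(1)})\big)\Big)\\
&=q_{12*}\Big(\tau^{(3)}\cdot g_{13}(\eta^{(1)})\Big)
=p_1^*\big(\bar g(\eta)\big)=0.
\end{align*}
All sums here are finite, by nilpotence. This proves \eqref{eq:eta}.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a smooth connected $G$-scheme, and let $\tau\in h^N_T(X)$ be such that $i^*\tau$ is the class of a point. For every cellular $G$-variety $V$ there is a graded $\bL$-algebra homomorphism $\phi_V:\sR(V)\to h_G(X\times V)$, natural for pull-backs in $V$ and in $(X,\tau)$. Together with $\phi_{pt}:C\to h_G(X)$, it induces an isomorphism
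\[
\Psi_V:h_G(X)\otimes_C\sR(V)\xrightarrow{\ \cong\ }h_G(X\times V).
\]
In particular, for every parabolic $P\supset B$,
\[
h_G(X)\otimes_{(S')^W}(S')^{W_P}\cong h_P(X).
\]
For $P=B$, this is also an isomorphism of $S$-algebras.
\end{thm}

\begin{proof}
First let $X=E$ be a torsor over $Y$. Normalize $\tau$ and define $\eta$ as above. The map $Z_V\to Y_V$ is the flag bundle of the pulled back torsor $E\times V$. We keep the letters $\pi$, $p_i$, $\tau$ and $\eta$ for the pulled back objects.

For $f\in\sR(V)\subset\Omega^*_T(V)[[y]]$, consider $f(\eta)\in h(Z_V)$. By \eqref{eq:eta},
\[
p_2^*\big(f(\eta)\big)=(p_2^*f)\big(g(p_1^*\eta)\big)=\gamma(f)(p_1^*\eta)=p_1^*\big(f(\eta)\big).
\]
Put $\phi_V(f)=\pi_*(\tau\cdot f(\eta))$. Then
\[
\pi^*\phi_V(f)=p_{1*}\big(p_2^*\tau\cdot p_1^*(f(\eta))\big)=f(\eta).
\]
The map $\pi^*$ is injective, with left inverse $r(a)=\pi_*(\tau a)$. Hence $\phi_V$ is a ring homomorphism. It is natural in $V$ by construction, and in $(E,\tau)$ by the uniqueness of $\eta$.

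Regard $h(Z)$ as an $S'$-algebra through $y\mapsto\eta$. Theorem~\ref{thm:stable} for $V$ and Lemma~\ref{lem:LH} give isomorphisms
\[
h(Z)\otimes_C\sR(V)\cong h(Z)\otimes_{S'}\Omega^*_T(V)[[y]]=h(Z)\otimes_S\Omega^*_T(V)\cong h(Z_V).
\]
Their composite $\Theta$ sends $a\otimes f$ to $a\cdot\pi^*\phi_V(f)$. By the projection formula and base change,
\[
\Theta\circ(\pi^*\otimes1)=\pi^*\circ\Psi_V,\qquad\Psi_V\circ(r\otimes1)=r\circ\Theta.
\]
The first equality shows that $\Psi_V$ is injective, and the second that it is surjective.

For $V=G/B$, the map $Z_V\to Y_V$ is $p_2:Z^{(2)}\to Z$. For $f\in S'$, Lemma~\ref{lem:cocycle} and \eqref{eq:eta} give $\rho(f)(p_1^*\eta)=p_2^*(f(\eta))$. So $\phi_{G/B}(\rho(f))=f(\eta)$, which is an $S$-algebra homomorphism.

For general $X$, apply this to the torsors $X\times U_j$. The resulting isomorphisms are compatible, by naturality. By Theorem~\ref{thm:stable}, a sum of $|W|$ shifted copies of $\sR(V)$ is a finite free $C$-module. So $\sR(V)$ is finitely generated and projective, and tensoring with it commutes with the limit.
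\end{proof}

\subsection{The range of the presentation}
The \emph{index} $\ind(X)$ of a smooth connected $G$-scheme $X$ is the order of the cokernel of
\[
i^*:\CH^N_T(X)\to\CH^N(G/B)=\Z.
\]
It divides $\ind(pt)$, which is $t_G$ by definition. For a torsor $E\to Y$, it is the greatest common divisor of the degrees of the closed points on the generic fibre of $E/B\to Y$. So it is $1$ if $E$ is Zariski locally trivial. The class of the diagonal shows that $\ind(G/B)=1$.

\begin{thm}\label{thm:sharp}
Let $R$ be a subring of $\Q$, and let $h$ be $\Omega^*\otimes R$ or $\CH^*\otimes R$. For a smooth connected $G$-scheme $X$, the following are equivalent.

$(i)$ $\ind(X)$ is invertible in $R$.

$(ii)$ For some graded $\bL$-algebra homomorphism $C\to h_G(X)$, there is a graded ring isomorphism $h_G(X)\otimes_CS'\cong h_T(X)$ which is linear over both $h_G(X)$ and $S$.

$(iii)$ The map $i^*:h_T(X)\to h(G/B)$ is surjective.
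\end{thm}

\begin{proof}
Cobordism surjects onto Chow groups, $\Omega^N(G/B)=\CH^N(G/B)$, and the transition maps defining $h_T(X)$ are surjective. Hence the image of $i^*$ in $h^N(G/B)=R$ is $\ind(X)R$. So $(iii)$ implies $(i)$, and $(i)$ implies $(ii)$ by Theorem~\ref{thm:main}.

Assume $(ii)$, and compose $S'\to h_T(X)$ with $i^*$. On $C$ this composite takes values in $\Lambda$, so it kills the elements of positive degree. By \eqref{eq:fibre}, it induces a $\Lambda$-algebra endomorphism of $h(G/B)$ whose image lies in that of $i^*$. This endomorphism fixes the Chern classes of the line bundles associated with the characters of $T$. These classes generate $h(G/B)\otimes\Q$ over $\Lambda\otimes\Q$, and $h(G/B)$ is torsion-free. So the endomorphism is the identity, and $(iii)$ follows.
\end{proof}

\begin{remk}
The presentation \eqref{eq:borel} is a consequence of Theorem~\ref{thm:main}. Let $h=\Omega^*\otimes\Z[t_G^{-1}]$. We may then take $\tau\in h_T(pt)$ with $\pi_*\tau=1$. Naturality gives
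\[
h_T(X)\cong h_G(X)\otimes_{h_G(pt)}\big(h_G(pt)\otimes_CS'\big)\cong h_G(X)\otimes_{h_G(pt)}h_T(pt).
\]
Moreover $h_G(pt)=h_T(pt)^W$. Indeed, $\pi^*$ is injective, and an invariant $f$ satisfies $p_1^*f=p_2^*f$, so that $f=\pi^*\pi_*(\tau f)$.
\end{remk}

\begin{exm}
Take $S'=\tS$ and $h=\CH^*$, so that $W$ acts by \eqref{eq:additive}. For every Zariski locally trivial $G$-torsor $E\to Y$, we obtain an element $c(E)\in\fb^-\otimes\CH^*(Y)$ such that
\[
\CH^*(E/B)\cong\CH^*(Y)[t,y]\big/\big(\Ad(u)(e+t)=e+c(E)\big).
\]
The element $c(E)$ depends on $\tau$, for which one can take the closure of any rational section of $E/B\to Y$.
\end{exm}

\section{Minimal extensions}\label{sec:min}

The ring $\tS$ has one new variable for each positive root. Most of them can be eliminated. Let $m(G)$ be the least number of homogeneous generators of the ring $\CH^*(G)$.

\begin{thm}\label{thm:min}
Every Borel extension $S[[y_1,\ldots,y_m]]$ has $m\ge m(G)$. Some quotient of $\tS$ by an ideal generated by invariants is a Borel extension with $m=m(G)$.
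\end{thm}

\begin{proof}
Let $S'$ be a Borel extension with invariants $c_1,\ldots,c_{n+m}$. By \cite{Gr}, the ring $\CH^*(G)$ is the quotient of $\CH^*(G/B)$ by the Chern classes of the characters of $T$. So \eqref{eq:fibre} gives
\[
\CH^*(G)\cong\Z[y]\big/\big(\bar c_1(0,y),\ldots,\bar c_{n+m}(0,y)\big),
\]
and $m\ge m(G)$.

Let $Q^d$ be the group of indecomposables of degree $d$ in $\CH^*(G)$. It is generated by the $y_j$ of degree $d$, and its relations are the linear parts of the $\bar c_i(0,y)$ of degree $d$. If $m>m(G)$, then for some $d$ this presentation has more generators than necessary. Its Smith normal form then has an entry $1$. After integral linear changes of the $y_j$ and the $c_i$ of degree $d$, and renumbering, we may assume that $\bar c_1(0,y)$ has linear part $y_1$. Then $S'=S[[c_1,y_2,\ldots,y_m]]$.

The quotient $S''=S'/(c_1)=S[[y_2,\ldots,y_m]]$ is free of rank $|W|$ over $C''=\bL[[c_2,\ldots,c_{n+m}]]$. The group $W$ acts faithfully on this domain and fixes $C''$. As in Theorem~\ref{thm:chev}, it follows that $(S'')^W=C''$. Condition (B2) for $S''$ is the base change of (B2) for $S'$ along $S'\to S''$. So $S''$ is a Borel extension with $m-1$ variables. Starting from $\tS$ and repeating this step proves the theorem.
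\end{proof}

The Hilbert series of \eqref{eq:fibre} for Chow rings shows that the degrees of the $c_i$ are the degrees of the basic invariants of $W$ together with those of the $y_j$. For the simply connected exceptional groups, the tables of \cite{Kac} give the following minimal sets of degrees.
\[
\begin{array}{c|c|c|c|c}
G&G_2&F_4,\ E_6&E_7&E_8\\\hline
\deg y_j&3&3,4&3,4,5,9&3,4,5,6,9,10,15
\end{array}
\]

\begin{exm}
For Chow rings, the arguments of Section~\ref{sec:bundles} need only a polynomial ring satisfying (B1) and (B2) with $\CH^*$ in place of $\Omega^*$. Here is a minimal one for $G=G_2$.

Let $x_1,x_2,x_3$ be short roots with sum zero, and let $\sigma_2,\sigma_3$ be their elementary symmetric functions. The Weyl group is $\mathfrak S_3\times\{\pm1\}$. Adjoin a variable $y$ of degree $3$, which is fixed by $\mathfrak S_3$ and sent to $y-\sigma_3$ by $-1$. Every reflection $s_\alpha$ is then the identity modulo $\alpha$. The invariants $\sigma_2$, $2y-\sigma_3$ and $y(y-\sigma_3)$ vanish simultaneously only at the origin, in every characteristic. Their Jacobian is $\pm\prod_{\alpha>0}\alpha$. So the proofs of Lemma~\ref{lem:free} and Theorems~\ref{thm:chev} and~\ref{thm:B2} give (B1) and (B2).

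Hence, for every $G_2$-torsor $E\to Y$ of index $1$, there are classes $c_i\in\CH^i(Y)$, $i=2,3,6$, such that
\[
\CH^*(E/B)\cong\frac{\CH^*(Y)[x_1,x_2,y]}{\big(\sigma_2-c_2,\ \ 2y-\sigma_3-c_3,\ \ y^2-\sigma_3y-c_6\big)}.
\]
\end{exm}

\end{document}
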